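\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Lower Ricci bounds and sharp vanishing theorems for genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

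\begin{abstract}
Chen, Ge and Han proved that the Todd genus and the $\widehat A$-genus vanish under almost nonnegative Ricci curvature when the fundamental group is infinite. We prove vanishing for the fibres of every map to a torus that has infinite kernel on the fundamental group. We assume only a diameter bound, an arbitrary lower Ricci bound, and $L^1$-smallness of the negative part of the Ricci curvature (K\"ahler case) or of the scalar curvature (spin case). We also show that, up to scale, $\widehat A$ is the only combination of Pontryagin numbers for which their spin theorem holds. In particular, their vanishing theorem for elliptic genera fails without its integral curvature assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bochner method turns positive curvature into the vanishing of an index. If the curvature is only almost nonnegative, it gives a bound for the index instead, as Gromov \cite{Gro82} and Gallot \cite{Gal} observed. Chen, Ge and Han \cite{CGH} showed that an infinite fundamental group restores the vanishing, for the Todd genus of a K\"ahler manifold and for the $\widehat A$-genus of a spin manifold. In this paper we weaken their hypotheses, strengthen their conclusions, and determine which other Pontryagin numbers must vanish.

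Manifolds are closed and connected unless stated otherwise. We say that $M$ has \emph{almost nonnegative Ricci curvature} if for every $\eps>0$ it has a metric with $\diam\le1$ and $\Ric\ge-\eps$. After scaling, this is the condition of \cite{CGH}. We write $\avg$ for the mean value with respect to the Riemannian volume, and $\Ric_-$, $\scal_-$ for the negative parts of the least Ricci eigenvalue and of the scalar curvature. For a smooth map $u:M\to\T^j$ and a generator $\tau$ of $H^j(\T^j;\Z)$, put
\[
\Td(M,u)=\langle \td(TM)\,u^*\tau,[M]\rangle,\qquad
\widehat A(M,u)=\langle \widehat A(TM)\,u^*\tau,[M]\rangle .
\]
These are the genera of a regular fibre of $u$, and they are integers when $M$ is complex, respectively spin. For $j=0$ they are the genera of $M$. Our first result concerns the Todd genus.

\begin{thm}\label{todd}
Given $n\ge1$ and $K\ge0$, there is $\eps>0$ such that the following holds. Let $M$ be a compact K\"ahler manifold of complex dimension $n$ with
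\[
\diam M\le1,\qquad \Ric\ge-K,\qquad \avg_M\Ric_-\le\eps .
\]
\begin{enumerate}[(i)]
\item If $\Td(M)\neq0$, then $\pi_1(M)$ is finite and $|\pi_1(M)|\,|\Td(M)|\le2^{n-1}$.
\item If $u:M\to\T^j$ is smooth and $u_*:\pi_1(M)\to\Z^j$ has infinite kernel, then $\Td(M,u)=0$.
\item For all but finitely many $P\in\Pic^0(M)$, we have $H^p(M,P)=0$ for every $p$. The polynomial $\sum_ph^{0,p}(M)\,t^p$ is divisible by $(1+t)^q$, where $q=\frac12b_1(M)$.
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{CGH} follows from the case $j=0$ of (ii). The Todd genus is the value at $t=-1$ of the polynomial in (iii), so (iii) says that it vanishes to order at least $q$. The projection $\T^{2k}\times K3\to\T^{2k}$ shows that (ii) needs the hypothesis on the kernel. Equality holds in (i) for $K3$ and Enriques surfaces.

The closest earlier results are the following.
\begin{itemize}
\item Chen \cite{Che} proved that the Todd genus vanishes for K\"ahler metrics of almost nonnegative Ricci curvature when $b_1\ne0$. The proof in \cite{CGH} for infinite $\pi_1$ passes to finite covers, which exist because $\pi_1$ is virtually nilpotent \cite{KW}.
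\item Kapovitch and Lott \cite{KL} studied spin $4$-manifolds with $\widehat A\neq0$ and almost nonnegative scalar curvature, under an upper Ricci bound and a lower volume bound. Ma, Wang, Yu and Zhu \cite{MWYZ} bounded $\widehat A$ by a lower scalar curvature bound, the volume and an isoperimetric constant.
\item Huang, Huang, Wang and Zhu \cite{HHWZ} obtained a fibration over $\T^{b_1}$ from almost nonnegative Ricci curvature and a lower sectional curvature bound. Cai \cite{Cai} proved vanishing theorems under conditions on the curvature operator. Anderson's examples \cite{And} show that almost nonnegative Ricci curvature alone gives no fibration.
\end{itemize}

For the $\widehat A$-genus, only the scalar curvature has to be almost nonnegative.

\begin{thm}\label{spin}
Given $m\ge2$ and $K\ge0$, there is $\eps>0$ such that the following holds. Let $M$ be a Riemannian spin $m$-manifold with
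\[
\diam M\le1,\qquad \Ric\ge-K,\qquad \avg_M\scal_-\le\eps .
\]
\begin{enumerate}[(i)]
\item If $\widehat A(M)\ne0$, then $\pi_1(M)$ is finite and $|\pi_1(M)|\,|\widehat A(M)|\le2^{m/2-1}$.
\item If $u:M\to\T^j$ is smooth and $u_*:\pi_1(M)\to\Z^j$ has infinite kernel, then $\widehat A(M,u)=0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{CGH}. There is no lower volume bound. The fundamental group need not be virtually nilpotent: hyperbolic surfaces times small spheres satisfy the hypotheses for suitable $K$.

\begin{exm}
Let $B^8$ be a simply connected spin manifold with $\widehat A(B^8)=1$, and let $M=\big((\T^2\times S^6)\,\sharp\,B^8\big)\times\T^4$. All Pontryagin numbers of $M$ vanish, so the theorems of \cite{CGH} give no obstruction. The projection $u$ to $\T^4$ has $\widehat A(M,u)=\pm1$, and $\ker u_*=\Z^2$. Hence $M$ does not have almost nonnegative Ricci curvature.
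\end{exm}

Theorem 1.3 of \cite{CGH} gives the vanishing of the elliptic genera and the Witten genus under an additional $L^p$ bound on the full curvature tensor. The authors leave open whether this bound is necessary. For the elliptic genera it is, and much more is true.

\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item There is a spin $8$-manifold $X$ with almost nonnegative Ricci curvature, $\pi_1(X)=\Z^5$, and signature $1$.
\item For every $k\geq1$, the spin $4k$-manifolds with almost nonnegative Ricci curvature and infinite fundamental group span exactly the kernel of $\widehat A$ in $\Omega^{\rm Spin}_{4k}\otimes\Q$.
\end{enumerate}
\end{thm}

Thus a linear combination of Pontryagin numbers that vanishes on all these manifolds is a multiple of $\widehat A$. The products $X\times(K3)^{k-2}$ have nonzero signature, hence nonzero elliptic genera, in every dimension $4k\ge8$. G.~and P.~H\"ohn \cite{HH} proved the analogue of (ii) for positive Ricci curvature; their manifolds are simply connected. We do not settle the question of \cite{CGH} for the Witten genus of string manifolds.

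The proofs of Theorems \ref{todd} and \ref{spin} do not need a tower of finite covers. The main estimate, Lemma \ref{index}, bounds a twisted $L^2$-index by the reciprocal of the number of short elements of $\pi_1$. Twisting by a line bundle of small curvature on the universal cover is an idea of Gromov \cite{Gro91}. We also show that Lusztig's family of Dirac operators \cite{Lus} is invertible outside a few small balls. The manifold $X$ is an $S^3$-bundle over a twice punctured torus, closed up by two different caps. The construction draws on Anderson \cite{And} and Sha--Yang \cite{SY}. Using a slowly growing sphere factor to change a cone angle is a device found also in Hupp--Naber--Wang \cite{HNW}. The quoted results are collected in Appendix \ref{facts}.

\section{Proof of Theorem \ref{todd} and Theorem \ref{spin}}

We prove the two theorems together. If $M$ is spin of odd dimension, replace $(M,u)$ by $(M\times S^1,u\times\mathrm{id})$ and rescale. So we may assume that the real dimension $m$ is even.

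In the K\"ahler case let $D=\sqrt2(\bar\partial+\bar\partial^*)$ on $\mathbb S=\Lambda^{0,*}$, and put $\cG=\td(TM)$, $w=n\Ric_-$. In the spin case let $D$ be the Dirac operator on the spinor bundle $\mathbb S$, and put $\cG=\widehat A(TM)$, $w=\frac14\scal_-$. In both cases $\mathbb S^\pm$ has rank $l=2^{m/2-1}$, and
\begin{equation}\label{weitz}
D^2=\nabla^*\nabla+\mathcal R,\qquad \mathcal R\ge-w,\qquad 0\le w\le C,\qquad \avg_Mw\le C\eps .
\end{equation}
Here and below $c,C$ are positive constants that depend only on $m$ and $K$. Twisting $D$ by a line bundle with Chern form $\omega$ changes $\mathcal R$ by a term of norm at most $C|\omega|$.

We use the following standard consequences of $\Ric\ge-K$ and $\diam M\le1$: Bishop--Gromov comparison on all covers; the Poincar\'e inequality on $M$ and on balls of bounded radius in the universal cover $\widetilde M$ \cite{Bus}; and the bound $b:=b_1(M)\le C$ \cite{Gal}. The heat kernel bound of \cite{LY} gives, for smooth $f\ge0$ on $M$,
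\begin{equation}\label{mean}
\Delta f\ge-Cf\quad\Longrightarrow\quad \sup f\le C\avg_Mf .
\end{equation}

Let $V=\vol M$ and $\Gamma=\pi_1(M)$. Fix $x_0\in\widetilde M$, let $B(\rho)$ be the ball of radius $\rho$ about $x_0$, and put
\[
\Gamma(\rho)=\{\gamma:\ d(x_0,\gamma x_0)\le\rho\},\qquad \Sigma=\Gamma(3).
\]
Subdividing a geodesic shows that each element of $\Gamma(\rho)$ is a product of at most $\rho+1$ elements of $\Sigma$. The Dirichlet domain at $x_0$ lies in the closed unit ball, so
\begin{equation}\label{count}
\vol B(\rho-1)\le V\,\#\Gamma(\rho)\le\vol B(\rho+1).
\end{equation}
The same holds on every normal cover. For $f\ge0$ on $M$, the integral of its lift over $B(\rho)$ lies between $\#\Gamma(\rho-1)\int_Mf$ and $\#\Gamma(\rho+1)\int_Mf$. Volume comparison then gives
\begin{equation}\label{compare}
c\avg_Mf\le\avg_{B(\rho)}f\le C\avg_Mf\qquad(3\le\rho\le6).
\end{equation}

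\begin{lem}\label{index}
Let $\omega$ be a closed real $2$-form on $M$ whose lift to $\widetilde M$ is exact. If $R\ge1$ and $\eps+\sup|\omega|\le cR^{-2}$, then
\[
\Big|\int_M\cG\,e^{\omega}\Big|\cdot\#\Gamma(R)\le C .
\]
\end{lem}

\begin{proof}
Put $\kappa^2=\eps+\sup|\omega|$. Twist the lift of $D$ by a line bundle $L$ whose Chern form is the lift of $\omega$. By (A1) there is a chirality whose $L^2$-kernel $H$ has the following property. If $\{\psi_i\}$ is an orthonormal basis of $H$, then $\beta=\sum|\psi_i|^2$ descends to $M$, and
\[
I:=\int_M\beta\ \ge\ \Big|\int_M\cG\,e^\omega\Big| .
\]
The function $e=\sum|\nabla\psi_i|^2$ also descends to $M$, and \eqref{weitz} gives
\[
\tfrac12\Delta\beta\ge e-(w+C\sup|\omega|)\beta .
\]
So $\sup\beta\le CI/V$ by \eqref{mean}. Integrating the inequality then gives $\avg_Me\le C\kappa^2I/V$.

For $x\in\widetilde M$ let $\mathrm{ev}_x:H\to(\mathbb S^\pm\otimes L)_x$ be evaluation, and put $A(x)=\mathrm{ev}_x^*\mathrm{ev}_x$. This is a nonnegative operator on $H$ of rank at most $l$ and trace $\beta(x)$. The group $\Gamma$ acts projectively and unitarily on $H$, so it acts on operators by conjugation. We have
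\[
A(\gamma x)=\gamma\cdot A(x),\qquad \int_{\widetilde M}A=\Id\ \text{ weakly}.
\]
Write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the operator norm. Since $|dA|^2\le4\beta e$, we get $\avg_M|dA|^2\le C\kappa^2I^2/V^2$.

Let $B=B(3)$ and $\bar A=\avg_BA$. For $s\in\Sigma$, the balls $B$ and $sB$ lie in $B(6)$ and have volume at least $c\vol B(6)$. Apply the Poincar\'e inequality on $B(6)$ to each matrix entry of $A$, and use \eqref{compare}. This gives
\begin{equation}\label{almost}
\avg_B|A-\bar A|\le C\kappa I/V,\qquad |s\cdot\bar A-\bar A|\le C\kappa I/V .
\end{equation}
The action is isometric, so by the triangle inequality
\begin{equation}\label{tele}
|\gamma\cdot\bar A-\bar A|\le CR\kappa I/V\qquad(\gamma\in\Gamma(R)).
\end{equation}
A point of $\widetilde M$ lies in at most $\#\Gamma(6)\le C\vol(B)/V$ of the balls $\gamma B$. Hence
\begin{equation}\label{sum}
0\le\sum_{\gamma\in\Gamma(R)}\gamma\cdot\bar A\le\frac CV\Id .
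\end{equation}
On the other hand $\|A(x)\|\ge\beta(x)/l$, so $\avg_B\|A\|\ge cI/V$ by \eqref{compare}. Average \eqref{tele} over $\Gamma(R)$ and use \eqref{almost} and \eqref{sum}:
\[
\frac{cI}{V}\le\|\bar A\|+\frac{C\kappa I}{V}\le\frac{C}{V\,\#\Gamma(R)}+\frac{CR\kappa I}{V}.
\]
When $R\kappa$ is small, the last term can be absorbed on the left.
\end{proof}

Next we twist by flat line bundles. For a closed real $1$-form $\theta$, let $L_\theta$ be the trivial Hermitian line bundle with connection $d+2\pi i\theta$. Up to isomorphism it depends only on the class $\xi$ of $\theta$ in
\[
J=H^1(M;\R)/H^1(M;\Z).
\]
Let $D_\xi$ be the twisted Dirac operator, and let $\mu(\xi)$ be the least eigenvalue of $\nabla^*\nabla$ on $L_\theta$. Give $H^1(M;\R)$ the norm $\inf\sup_M|\theta|$, where the infimum is over closed representatives, and give $J$ the quotient distance $d$. Since $\Sigma$ generates $\Gamma$, every nonzero integral class has norm at least $1/3$.

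\begin{lem}\label{gap}
We have $\mu(\xi)\ge c\min\{d(\xi,0)^2,1\}$.
\end{lem}

\begin{proof}
We may assume that $\mu=\mu(\xi)$ is small. Let $s$ be a first eigensection with $\avg|s|^2=1$. Since $L_\theta$ is flat, Bochner's formula gives $\Delta|\nabla s|^2\ge-2(K+\mu)|\nabla s|^2$. So $|\nabla s|\le C\sqrt\mu$ by \eqref{mean}. As $|s|=1$ somewhere and $\diam M\le1$, we get $|s|\ge\frac12$ everywhere. Now
\[
\nabla s=(d\log|s|+2\pi i\theta')\,s,\qquad \theta'=\theta+\tfrac1{2\pi}\,d\arg s .
\]
The closed form $\theta'$ represents $\xi$ in $J$, and $|\theta'|\le C\sqrt\mu$.
\end{proof}

\begin{lem}\label{gram}
Let $0<\delta<1$ and $\eps\le c\delta^2$. If $\xi_1,\dots,\xi_k\in J$ have pairwise distance at least $\delta$, then $\sum_i\dim\ker D^\pm_{\xi_i}\le l$ for each sign.
\end{lem}

\begin{proof}
Suppose not. Fix a closed form representing each $\xi_i$. In each kernel take a basis that is orthonormal for $\avg\langle\cdot,\cdot\rangle$, and choose $l+1$ of these sections $\psi_0,\dots,\psi_l$. By \eqref{weitz} and \eqref{mean}, $\sup|\psi_p|\le C$ and $\avg|\nabla\psi_p|^2\le C\eps$. So $G_{pq}=\langle\psi_p,\psi_q\rangle$ is a section of a flat line bundle with $\avg|\nabla G_{pq}|^2\le C\eps$.

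If $\psi_p$ and $\psi_q$ belong to the same $\xi_i$, then $G_{pq}$ is a function with mean $\delta_{pq}$, and we apply the Poincar\'e inequality. Otherwise we apply Lemma \ref{gap}. Together these give $\avg|G-\Id|^2\le C\eps\delta^{-2}$. But $G(x)$ is the Gram matrix of $l+1$ vectors in an $l$-dimensional space. It is singular, so $|G(x)-\Id|\ge1$ for every $x$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part (i) of both theorems]
Suppose that $\ind D\ne0$. Lemma \ref{index}, with $\omega=0$ and $R=(c/\eps)^{1/2}$, gives $\#\Gamma(R)\le C$. The sets $\Sigma^k\subset\Gamma(3k)$ increase strictly until they exhaust $\Gamma$, so $\#\Gamma(R)\ge\min\{|\Gamma|,R/3\}$. For small $\eps$ it follows that $|\Gamma|\le C$.

Then $\diam\widetilde M\le C$. After rescaling, $\widetilde M$ satisfies our hypotheses with $CK$ and $C\eps$ in place of $K$ and $\eps$. Apply Lemma \ref{gram} to $\widetilde M$ with $k=1$ and $\xi_1=0$. Since the index is multiplicative under finite covers, $|\Gamma|\,|\ind D|\le l$.
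\end{proof}

Let $Z\subset J$ be the compact set of those $\xi$ for which $\ker D_\xi\ne0$.

\begin{lem}\label{support}
For small $\eps$, the set $Z$ lies in an open set $U\subset J$ that is the diffeomorphic image of an open subset of $H^1(M;\R)$. Consequently
\[
\int_M\cG\,\alpha_1\cdots\alpha_j=0\qquad\text{for all } j<b \text{ and } \alpha_1,\dots,\alpha_j\in H^1(M;\R).
\]
\end{lem}

\begin{proof}
Take $\delta=1/(20l)$. By Lemma \ref{gram}, $Z$ is covered by at most $2l$ open balls of radius $\delta$. Let $U$ be their union. A connected union of $2l+1$ distinct lifts of these balls would contain two lifts of the same ball. Their centres would be at distance at most $4l\delta<1/3$, which is impossible. So each component of the preimage of $U$ has diameter at most $4l\delta$, and it projects injectively. This proves the first claim.

The family $D_\xi$ is invertible outside $Z$, so its index in $K(J)$ comes from the compactly supported $K$-theory of $U$. The map $H^j_c(U;\R)\to H^j(J;\R)$ factors through $H_c^j(\R^b;\R)$, by lifting and then pushing forward. This group is zero for $j<b$. Hence the Chern character of the index vanishes in degrees below $b$, and (A2) gives the second claim.
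\end{proof}

\begin{proof}[Proof of Theorem \ref{todd}(iii)]
Here $J=\Pic^0(M)$, and Hodge theory gives $Z=\{P:\ H^*(M,P)\ne0\}$. This is an analytic subset, by semicontinuity. By Lemma \ref{support} it lifts to a compact analytic subset of $H^1(M,\mathcal O)\cong\mathbb C^q$. So it is finite.

Let $q\geq1$. By (A3), the complex $(H^*(M,\mathcal O),v\wedge)$ is then exact for every $v\ne0$ in $H^1(M,\mathcal O)$. As in \cite{LP}, these complexes form an exact complex of vector bundles on $\mathbb P^{q-1}$, with terms $H^p(M,\mathcal O)\otimes\mathcal O(p)$. Therefore $\sum_p(-1)^ph^{0,p}x^p=0$ in $K(\mathbb P^{q-1})=\Z[x]/(x-1)^q$. This is the asserted divisibility.
\end{proof}

It remains to treat part (ii) in the top degree $j=b\geq1$. Let $N$ be the kernel of $\Gamma\to\Lambda=H_1(M;\Z)/\text{torsion}$, and let $\Lambda(\rho)$ be the image of $\Gamma(\rho)$. Choose classes $\zeta_1,\dots,\zeta_b$ in the unit ball of $H^1(M;\R)$ so that
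\[
\nu=|\det(\zeta_1,\dots,\zeta_b)|,
\]
computed in an integral basis, is maximal. By Cramer's rule the unit ball lies in $\sum_i[-1,1]\zeta_i$. So a ball of radius $\delta$ in $J$ has normalized Haar measure at most $(2\delta)^b\nu$. When $M$ is collapsed, $\nu$ can be arbitrarily small. The next lemma compensates for this.

\begin{lem}\label{growth}
For every integer $k\ge C$ there is $R\in[2^k,4^k]$ with $\#\Lambda(3R)\ge cR^b/\nu$.
\end{lem}

\begin{proof}
Let $\widehat M=\widetilde M/N$, and let $\widehat B(\rho)$ be the ball about the image $\hat x_0$ of $x_0$. We first bound the growth of $\widehat M$ by a covering argument of Ruzsa's type. Let $Y\subset\Lambda(6)$ be a maximal subset whose orbit points have mutual distance greater than $3$. Volume comparison gives $\#Y\le C$, and maximality gives
\[
\Lambda(3)+\Lambda(3)\subset\Lambda(6)\subset Y+\Lambda(3).
\]
Since $\Lambda$ is abelian, the $i$-fold sum of $\Lambda(3)$ has at most $i^{\#Y}\#\Lambda(3)$ elements. By \eqref{count}, $\vol\widehat B(\rho)\le(\rho+2)^C\vol\widehat B(4)$. Hence one of the $k$ radii $R=2^k,\dots,2^{2k-1}$ satisfies $\vol\widehat B(2R)\le C\vol\widehat B(R)$.

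For this $R$, the function $f=(2R-d(\hat x_0,\cdot))_+$ satisfies $\|\nabla f\|_2^2\le C_1R^{-2}\|f\|_2^2$, with $C_1=C_1(m,K)$. For $\xi\in J$, the sum
\[
f_\xi(x)=\sum_{v\in\Lambda}e^{2\pi i\xi(v)}f(vx)
\]
defines a section of the flat line bundle of $\pm\xi$ over $M$. By Plancherel's theorem,
\[
\int_J\|f_\xi\|_2^2\,d\xi=\|f\|_2^2,\qquad
\int_J\mu(\xi)\|f_\xi\|_2^2\,d\xi\le\|\nabla f\|_2^2 .
\]
So at least half of the first integral comes from the set where $\mu(\xi)\le2C_1R^{-2}$. By Lemma \ref{gap}, and since $R$ is large, this set has measure at most $CR^{-b}\nu$. The sum defining $f_\xi(x)$ has at most $\#\Lambda(3R)$ nonzero terms, so $\|f_\xi\|_2^2\le\#\Lambda(3R)\,\|f\|_2^2$. Therefore $\frac12\le CR^{-b}\nu\,\#\Lambda(3R)$.
\end{proof}

\begin{lem}\label{kernel}
If $N$ is infinite, then $\#(N\cap\Gamma(R))\ge R/12$ for all $R>0$.
\end{lem}

\begin{proof}
The commutator subgroup $\Gamma'$ has finite index in $N$, so it is infinite. Put $Y_i=\Gamma'\cap\Sigma^i$, and suppose that $Y_{i+4}=Y_i$. Then $Y_i$ is stable under conjugation by $\Sigma$ and under multiplication by commutators of elements of $\Sigma$. These commutators normally generate $\Gamma'$, so $Y_i=\Gamma'$. This is impossible because $Y_i$ is finite. Hence $\#Y_{4i}\ge i+1$, and $Y_{4i}\subset\Gamma(12i)$.
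\end{proof}

\begin{proof}[Proof of part (ii) of both theorems]
Write $u^*\tau=\alpha_1\cdots\alpha_j$ with $\alpha_i\in H^1(M;\Z)$, and suppose that $\int_M\cG\,u^*\tau\ne0$. Then $j$ is even and the $\alpha_i$ are linearly independent. Lemma \ref{support} forces $j=b$, so $\ker u_*=N$, and $N$ is infinite. The case $b=0$ is excluded by part (i). Let $\sigma$ be the value of $\int_M\cG\,\alpha_1\cdots\alpha_b$ on an integral basis of $H^1$. It is a nonzero integer.

Fix a large integer $k$, and take $R$ from Lemma \ref{growth}. Represent $\zeta_i$ by a closed form $\theta_i$ with $|\theta_i|\le2$, and put
\[
\omega=c_1R^{-2}\,(\theta_1\wedge\theta_2+\dots+\theta_{b-1}\wedge\theta_b).
\]
This form is exact on $\widetilde M$. If $c_1=c_1(m,K)$ is small and $\eps\le c_116^{-k}$, then Lemma \ref{index} applies with radius $4R$. By Lemma \ref{support}, only the top power of $\omega$ contributes to the index. Thus
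\[
|\sigma|\,c_1^{b/2}R^{-b}\nu\cdot\#\Gamma(4R)\le C .
\]
By Lemmas \ref{growth} and \ref{kernel},
\[
\#\Gamma(4R)\ge\#\Lambda(3R)\cdot\#(N\cap\Gamma(R))\ge cR^{b+1}/\nu .
\]
So $|\sigma|\le C/R\le C2^{-k}$. For $k=k(m,K)$ large this is less than $1$, a contradiction.
\end{proof}

\section{Nonvanishing theorems for Pontryagin numbers}

We now prove Theorem \ref{sharp}. In this section $C$ is independent of the parameters $\delta$ and $t$ introduced below.

Consider the Hopf bundle $S^7\to S^4$ with its standard $Sp(1)$-connection. Let $h_{a,b}$ be the connection metric whose base and fibres are round spheres of radii $a$ and $b$. The unit sphere is $h_{1/2,1}$. By O'Neill's formulas \cite[9.70]{Bes}, the Ricci eigenvalues of $h_{a,b}$ are $3a^{-2}-\frac38b^2a^{-4}$ horizontally and $2b^{-2}+\frac14b^2a^{-4}$ vertically. By $Sp(2)\times Sp(1)$-symmetry, the Ricci tensor of $dr^2+h_{a(r),b(r)}$ is diagonal. Its radial, horizontal and vertical eigenvalues are
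\begin{equation}\label{ricci}
\begin{aligned}
\rho_0&=-4\frac{a''}a-3\frac{b''}b,\\
\rho_1&=-\frac{a''}a+3\frac{1-a'^2}{a^2}-3\frac{a'b'}{ab}-\frac{3b^2}{8a^4},\\
\rho_2&=-\frac{b''}b+2\frac{1-b'^2}{b^2}-4\frac{a'b'}{ab}+\frac{b^2}{4a^4}.
\end{aligned}
\end{equation}

Let $E_1=\mathbb H^2$, in which $S^7$ collapses to a point. Let $E_2=S^7\times_{Sp(1)}\mathbb H$, in which $S^7$ collapses to $S^4$.

\begin{lem}\label{caps}
Let $0<\delta\le\frac1{10}$ and $\eta=\delta/4$. Each of $E_1$ and $E_2$ has a metric $dr^2+h_{a,b}$ with the following properties. The functions $a,b$ are $C^1$ and piecewise smooth. The metric is smooth near the singular orbit, and $\Ric\ge0$ wherever it is smooth. For large $r$,
\[
a=(1-\delta)r+a_0,\qquad b=b_0r^\eta,
\]
with constants $a_0\in\R$ and $b_0>0$.
\end{lem}

\begin{proof}
\emph{The region $r\ge1$.} Put $b=b_0r^\eta$. Start with $a(1)=\frac12$, and with $a'(1)=\frac12$ for $E_1$ and $a'(1)=0$ for $E_2$. Solve
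\[
a''=\frac{\eta\,a}{2r^2}
\]
until $a'=1-\delta$, and then continue $a$ linearly. The solution is strictly convex and nondecreasing, so it is at least a positive multiple of $r$. Thus $a''$ is at least a positive multiple of $1/r$, and the slope $1-\delta$ is reached. We obtain $c_\delta r\le a\le r$ on $[1,\infty)$, where $c_\delta>0$ does not depend on $b_0$.

Suppose that $b^2\le\delta a^2$ on $[1,\infty)$. Then $b'\le\eta b/a\le\eta\sqrt\delta$, and \eqref{ricci} gives
\begin{align*}
r^2\rho_0&\ge-2\eta+3\eta(1-\eta)>0,\\
a^2\rho_1&\ge-\tfrac12\eta+3\delta-3\eta-\tfrac38\delta>0,\\
b^2\rho_2&\ge2-2\eta^2\delta-4\eta\delta>0 .
\end{align*}

\emph{Closing up $E_1$.} On $[0,1]$ put
\[
a=\frac r2,\qquad b=rx,\qquad x=\big(1+(\eta^{-1}-1)r^2\big)^{-1/2}.
\]
This is a Cheeger deformation of the flat metric, so it is smooth at the origin. We have $b'=x^3$ and $-r^2b''/b=3x^2(1-x^2)$. Hence
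\[
r^2\rho_0=9x^2(1-x^2),\quad r^2\rho_1=9(1-x^2),\quad
r^2\rho_2=3x^2(1-x^2)+\frac{2(1-x^6)}{x^2}.
\]
All three are nonnegative. At $r=1$ the functions match to first order if $b_0=\sqrt\eta$. For $r\ge1$ we have $a\ge r/2$, so $b^2\le4\eta a^2=\delta a^2$, as required.

\emph{Closing up $E_2$.} Take $b_0\le\min\{c_\delta\sqrt\delta,\frac1{10}\}$, so that $b^2\le\delta a^2$ for $r\ge1$. Put $\phi=\arccos(\eta b_0)$, $s=b_0/\sin\phi$ and $r_0=1-s\phi>0$. On $[r_0,1]$ let
\[
a=\frac12,\qquad b=s\sin\frac{r-r_0}{s}.
\]
This metric is smooth along the zero section $r=r_0$, and it matches to first order at $r=1$. Here $\rho_0=3/s^2$, $\rho_1=12-6b^2$ and $\rho_2\ge3/s^2$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
\emph{The manifold.} Let $T=\R^5/(20\Z)^5$. Choose two disjoint balls of radius $3$ in $T$, with centres $p_1$ and $p_2$. On the first punctured ball let $\varphi$ be the radial projection to $S^4$. On the second let $\varphi$ be the radial projection followed by a reflection. The two degrees add up to zero. By Hopf's extension theorem, $\varphi$ extends to a smooth map $T\setminus\{p_1,p_2\}\to S^4$.

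Let $Q$ be the pullback of the Hopf bundle, with the pulled back connection. Over each punctured ball, $Q$ is $(0,3)\times S^7$. Close the first end by adding a point, as in $E_1$. Close the second by adding $S^4$, as in $E_2$. This gives a closed $8$-manifold $X$.

The set $X\setminus Q$ has codimension at least $4$. So $\pi_1(X)=\pi_1(Q)=\Z^5$, and $H^i(X;\Z_2)\to H^i(Q;\Z_2)$ is injective for $i\le2$. Since $Q$ is parallelizable, $X$ is orientable and spin. The principal action of $Sp(1)$ extends smoothly to $X$. A circle subgroup has fixed set $\{\mathrm{pt}\}\sqcup S^4$. By (A4), the signature of $X$ is $\pm1$, and we orient $X$ so that it is $1$.

\emph{The metrics.} Fix $\delta$, and let $t>0$ be small depending on $\delta$. Multiply all lengths in each metric of Lemma \ref{caps} by a factor $\lambda$, chosen so that $b_0\lambda^{1-\eta}=t$. As $t\to0$ we have $\lambda\to0$. So for small $t$, the rescaled functions on $r\ge\frac12$ are
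\[
a_\lambda=(1-\delta)r+\lambda a_0,\qquad b_\lambda=t\,r^\eta,\qquad\text{with }|\lambda a_0|\le\delta .
\]
Fix a smooth function $\chi:[1,2]\to[0,1]$ that equals $1$ near $1$ and $0$ near $2$. Keep the rescaled metric for $r\le1$, and on $[1,2]$ use
\[
a=r+\chi\,(a_\lambda-r),\qquad b=t\exp(\eta\chi\log r).
\]
On $[1,2]$ we have $\|a-r\|_{C^2}\le C\delta$, $|b'/b|+|b''/b|\le C\delta$ and $b\le2t$. By \eqref{ricci}, $\rho_0\ge-C\delta$, $\rho_1\ge-C\delta-Ct^2$, and $\rho_2>0$ for small $t$.

Near $r=2$ the metric is $dr^2+h_{r,t}$. This is the connection metric on $Q$ over the flat base, with fibres of radius $t$. We use that connection metric over the complement of the two balls of radius $2$. There $\Ric\ge-Ct$, by (A5).

Finally, mollify $a$ and $b$ near the finitely many radii where they are only $C^1$. The expressions \eqref{ricci} are affine in $(a'',b'')$, so this changes the lower Ricci bound by an arbitrarily small amount. Taking $t\le\delta$, we obtain a smooth metric on $X$ with $\Ric\ge-C\delta$. The part over the complement of the balls has diameter at most $C$, and every point is within distance $2$ of it. So $\diam X\le C$. Since $\delta$ is arbitrary, $X$ has almost nonnegative Ricci curvature.
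\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
By Theorem \ref{spin}, the span lies in $\ker\widehat A$. For the converse, recall that $\Omega_*^{\rm Spin}\otimes\Q$ is a polynomial ring. Any spin manifolds $X_k^{4k}$, $k\geq1$, with nonzero Milnor numbers $s_k$ are generators \cite{MS}.

Take $X_1=K3$, which is Ricci-flat and has $\widehat A=2$. Take $X_2=X$. Its $\widehat A$-genus is zero and its signature is not, so its class is not a multiple of $[K3]^2$. Hence $s_2(X)\ne0$.

For $k\ge3$, let $L$ be a complex line bundle on $\T^6$ whose first Chern class $x$ has $x^3\ne0$. Let $X_k$ be the projectivization of $\bigoplus_{i=1}^{2k-2}L^{e_i}$, where $(e_i)=(1,1,-2,0,\dots,0)$. Then $\dim X_k=4k$ and $\pi_1(X_k)=\Z^6$. Shrinking the fibres shows, by (A5), that $X_k$ has almost nonnegative Ricci curvature, as in Nash's construction \cite{Nash}.

Let $y$ be the fibrewise hyperplane class. The stable Chern roots of $X_k$ are $y+e_ix$. Their sum $(2k-2)y$ is even, so $X_k$ is spin. Integration over the fibre sends $y^{2k-3+i}$ to the coefficient of $x^i$ in
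\[
\prod_i(1+e_ix)^{-1}=1+3x^2+2x^3,
\]
multiplied by $x^i$. Since $\sum e_i=0$ and $\sum e_i^3=-6$, we get
\[
s_k(X_k)=\int_{X_k}\sum_i(y+e_ix)^{2k}=\Big(2(2k-2)-6\binom{2k}{3}\Big)\int_{\T^6}x^3\ne0 .
\]

Thus the $X_k$ are polynomial generators, and $\widehat A(X_k)=0$ for $k\ge2$ by Theorem \ref{spin}. So in each degree $\ker\widehat A$ is spanned by the monomials that contain some $X_k$ with $k\ge2$. Each such product has infinite fundamental group and almost nonnegative Ricci curvature.
\end{proof}

\appendix
\section{Some basic facts on indices and curvature}\label{facts}

We state the results quoted above. In (A1) and (A2), $D$ and $\cG$ are as in Section 2.

\smallskip
\noindent\textbf{(A1)} \emph{The twisted $L^2$-index theorem} (\cite{Ati}, \cite[\S2.3]{Gro91}). Let $\omega$ be a closed real $2$-form on $M$ whose lift to $\widetilde M$ is exact. Let $L$ be the trivial Hermitian line bundle on $\widetilde M$, with a connection whose Chern form is that lift. A central extension of $\Gamma$ by $U(1)$ acts on $L$ and preserves the connection. Let $\beta^\pm(x)$ be the pointwise trace of the projection onto the $L^2$-kernel of the twisted operator of chirality $\pm$. Then $\beta^\pm$ are smooth and $\Gamma$-invariant, and
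\[
\int_M(\beta^+-\beta^-)=\int_M\cG\,e^\omega .
\]

\smallskip
\noindent\textbf{(A2)} \emph{The families index theorem} (\cite{AS}, \cite{Lus}). Let $\alpha_1,\dots,\alpha_b$ be a basis of $H^1(M;\Z)$, and let $t_1,\dots,t_b$ be the corresponding coordinates on $J$. The index of the family $D^+_\xi$ has Chern character
\[
\sum_{I\subset\{1,\dots,b\}}\pm\Big(\int_M\cG\,\alpha_I\Big)\,dt_I .
\]

\smallskip
\noindent\textbf{(A3)} \emph{The derivative complex} \cite[\S3]{GL}. Let $M$ be compact K\"ahler and $0\neq v\in H^1(M,\mathcal O)$. Let $P_z\in\Pic^0(M)$ be the image of $zv$. For small $z\ne0$, the dimension of $H^p(M,P_z)$ equals that of the $p$-th cohomology of $(H^*(M,\mathcal O),v\wedge)$.

\smallskip
\noindent\textbf{(A4)} \emph{Signature and circle actions} \cite[\S5.8]{HBJ}. If a circle acts smoothly on a closed oriented manifold, the signature is the sum of the signatures of the suitably oriented fixed components. An isolated fixed point contributes $\pm1$.

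\smallskip
\noindent\textbf{(A5)} \emph{Shrinking fibres} \cite[9.70]{Bes}. Consider a bundle with a fixed connection over a compact flat base, possibly with boundary. Suppose that the structure group is compact and acts isometrically on a closed fibre of positive Ricci curvature. Multiply lengths in the fibres by $t$. On unit vectors, the Ricci tensor of the connection metric is then at least $ct^{-2}$ vertically, $O(t^2)$ horizontally, and $O(t)$ in the mixed terms. In particular $\Ric\ge-Ct$ for small $t$.

\end{document}
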